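# On Nonlinear Monotone Persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender and a receiver have general smooth preferences over a one-dimensional action and state. The sender may use any signal, random or not, under which higher states lead to stochastically higher actions. We prove two results for arbitrary priors. First, under a strict twist condition, almost every posterior of an optimal signal is a mixture of one point mass and the prior conditional on one interval. Second, when the twist is concave, we find the exact condition under which the solution of the s-shaped linear problem carries over: for every prior, upper censorship is optimal and its value is quasiconcave in the cutoff. We apply the results to media censorship and to delegation.

## 1. Introduction

Simple disclosure rules are often optimal in *linear* persuasion, where only the posterior mean matters. With an s-shaped objective, the sender reveals low states and pools high ones (Alonso and Câmara, 2016; Kolotilin, Mylovanov, and Zapechelnyuk, 2022). This rule, upper censorship, is fragile. Kolotilin, Corrao, and Wolitzky (2025) show that, under a nonlinearity condition called *twist*, optimal signals pool at most two states at a time. These signals can give a weak candidate a better grade than a strong one, which schools, rating agencies, and regulators can seldom do.

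Much less is known when such reversals are forbidden. In the linear case, Dworczak and Martini (2019) determine when interval partitions are without loss, and Chen, Lin, Tang, and Tucker-Foltz (2025) bound the loss in general. Kolotilin, Li, and Zapechelnyuk (2024), our starting point, find the best partition for s-shaped and m-shaped objectives. Outside the linear case, Mensch (2021) gives conditions for monotonicity to be costless, and Goldstein and Leitner (2018) impose it in a model of stress tests. Rayo (2013), Saeedi and Shourideh (2020), and Onuchic and Ray (2023) use ironing, which relies on payoffs being linear in the action.

We allow both players' preferences to be nonlinear, and we require only that higher states induce stochastically higher actions. Kolotilin and Zapechelnyuk (2025) show that this requirement costs nothing in the linear case (see also Arieli, Babichenko, Smorodinsky, and Yamashita, 2023). We describe what it does when it binds.

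Our first result concerns all strictly twisted preferences. Each optimal posterior combines one state with one interval of states, so an interval takes the place of one member of the pair in the unrestricted solution. Randomization can be necessary. But with an atomless prior, an optimal signal with finitely or countably many grades must be an interval partition.

Our second result identifies the nonlinear counterpart of an s-shaped objective. It says that, whenever adding a low state to a pool is profitable, doing so has diminishing returns. Under a concave twist, this condition is necessary and sufficient for upper censorship to be optimal, with a quasiconcave value, under every prior. Monotonicity thus restores censorship on an open set of preferences.

The first proof writes a signal as a lottery over increasing maps and rearranges these maps within a narrow band of actions. It is in the spirit of the variational arguments of Beiglböck and Juillet (2016) and Kolotilin, Corrao, and Wolitzky (2025). The second proof constructs a multiplier on the obedience constraint, of the kind introduced by Kolotilin (2018). We maximize the Lagrangian action by action, following the exchange of actions and states in Kolotilin and Zapechelnyuk (2025).

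As applications, we solve the media censorship problem of a government whose gain from support depends on its quality. We also show that a cap is optimal among all stochastic mechanisms in a class of nonlinear delegation problems.

## 2. Model

The *state* $\omega\in[0,1]$ has an arbitrary nondegenerate prior $F$, which we treat as a measure. Let $\bar\omega=\max\operatorname{supp}F$. The receiver takes an *action* $a\in[0,1]$. The sender's utility is $V(a,\omega)$ and the receiver's marginal utility is $u(a,\omega)$. Both are twice continuously differentiable, $u_a<0$, and $u(\omega,\omega)=0$. Hence $u(a,\omega)$ has the sign of $\omega-a$. In the *linear case*, $u=\omega-a$ and $V$ depends only on $a$. Words such as "increasing" and "concave" are meant weakly.

For a finite measure $\mu\ne0$, write $\mu[\varphi]=\int\varphi\,d\mu$. The action $\gamma(\mu)$ *induced* by $\mu$ is the unique solution of $\mu[u(a,\cdot)]=0$. Define
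$$
\lambda(\mu)=-\frac{\mu[V_a(a,\cdot)]}{\mu[u_a(a,\cdot)]}\qquad\text{at }a=\gamma(\mu).
$$

A *signal* is a random action $A$ that satisfies *obedience*: $\mathbb E[u(A,\omega)\mid A]=0$. It is *monotone* if
$$
\pi(a,\omega)=\Pr(A\ge a\mid\omega)
$$
is increasing in $\omega$ for every $a$. It is *partitional* if $A$ is an increasing function of $\omega$. (Kolotilin, Li, and Zapechelnyuk (2024) reserve the word "monotone" for partitional signals.)

An *optimal monotone signal* maximizes $\mathbb E[V(A,\omega)]$ over monotone signals. One exists: monotone signals are the obedient lotteries over increasing maps $[0,1]\to[0,1]$, these maps form a compact subset of $L^1(F)$, and obedience is a closed condition.

Let
$$
x(a,\omega)=-\frac{u(a,\omega)}{u_a(a,\omega)},\qquad y(a,\omega)=-\frac{V_a(a,\omega)}{u_a(a,\omega)}.
$$
Preferences have a *(strictly) concave twist* if, for each $a$, $x(a,\cdot)$ is strictly increasing and $y(a,\cdot)$ is a (strictly) concave function of $x(a,\cdot)$. When $u=\omega-a$, this says that $V_a$ is (strictly) concave in the state. The weak version includes the linear case. The strict version implies the twist condition of Kolotilin, Corrao, and Wolitzky (2025).

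A *convex twist* is defined analogously. Reversing the order of states and actions turns it into a concave twist, so each result below has a mirror image.

## 3. Strict Twist and General Objective

Let $F(\cdot\mid I)$ be the prior conditional on an interval $I$. If $I$ is a single point, it is the point mass there.

**Theorem 1.** *Suppose that preferences have a strictly concave twist. Then almost every posterior of any optimal monotone signal has the form*
$$
p\,\delta_s+(1-p)\,F(\cdot\mid I),
$$
*where $p\in[0,1]$, $I$ is a possibly degenerate interval, and $s\le\inf I$. Moreover, if $F$ is atomless, then any optimal monotone signal with at most countably many realizations is partitional.*

With a strictly convex twist, the same holds with $s\ge\sup I$.

The proof has two parts. A monotone signal is a lottery over ordered increasing maps, so each posterior is a mixture of *cells*, the intervals on which these maps take the given action. The sender can raise the action on the top part of any cell without violating monotonicity. The first part turns this freedom into an optimality condition that holds for all preferences. The second part shows that, under a strict twist, the condition leaves room for only one interval and one further state.

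The theorem rules out, for an atomless prior, the randomized two-grade signals that can be optimal for an m-shaped linear objective. It does not rule out randomization altogether.

**Example 1.** Let $F$ be uniform and $u=\omega-a$. Put $c=(4a-1)/3$ and $d=(2+c)/3$, and let
$$
V_a(a,\omega)=(\omega-c)(d-\omega)+(\min\{c,0\})^2 .
$$
Reveal $S=\min\{\omega,Z\}$, where $Z$ is uniform and independent of $\omega$. The posterior at $S=s$ is $\frac12\delta_s+\frac12F(\cdot\mid[s,1])$, and it induces the action $(1+3s)/4$. So $\pi=1$ for $a\le1/4$, and $\pi=(1-c)\mathbf 1\{\omega\ge c\}$ for $a>1/4$.

The maximizers of $k\mapsto\int_k^1V_a(a,\omega)\,d\omega$ are $k=0$ for $a<1/4$, and $k\in\{c,1\}$ for $a>1/4$. The value of a signal is a constant plus $\iint V_a\pi\,d\omega\,da$, so this signal is optimal. An optimal partitional signal would have to equal $\min\{(1+3\omega)/4,\bar a\}$ for some $\bar a\ge1/4$, and no such rule is obedient.

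## 4. Concave Twist and S-Shaped Preferences

*Upper censorship* with cutoff $(t,p)\in[0,\bar\omega)\times[0,1]$ reveals the states below $t$, reveals $t$ with probability $p$, and pools everything else. Its pool is the measure
$$
F_{t,p}=F|_{(t,1]}+(1-p)F(\{t\})\,\delta_t .
$$
We order cutoffs lexicographically and count full disclosure as the highest cutoff. With an atomless prior, upper censorship is partitional.

Consider a measure $\mu$ on $[s,1]$ with $a=\gamma(\mu)>s$, and let $\lambda=\lambda(\mu)$. Define
$$
\Delta(s,\mu)=V(a,s)+\lambda u(a,s)-V(s,s),
$$
$$
K(s,\mu)=L(\mu)+2\sigma(s,\mu),
$$
where
$$
L(\mu)=-\frac{\mu[V_{aa}(a,\cdot)+\lambda u_{aa}(a,\cdot)]}{\mu[u_a(a,\cdot)]},
\qquad
\sigma(s,\mu)=\frac{V_a(a,s)+\lambda u_a(a,s)}{u(a,s)} .
$$
Here $\Delta$ is the marginal gain from adding state $s$ to the pool $\mu$ instead of revealing it. As more of state $s$ is added, the derivative of $\Delta$ has the sign of $K$.

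Preferences are *s-shaped* if, for all such pairs $(s,\mu)$,
$$
\Delta(s,\mu)>0\quad\Longrightarrow\quad K(s,\mu)\le0. \tag{1}
$$
In the linear case, $\Delta=-\int_s^aV''(b)(b-s)\,db$ and $K=V''(a)$, so (1) says that $V$ is first convex and then concave.

It suffices to check (1) for measures with at most three atoms. Indeed, fixing $(s,a,\lambda)$ and normalizing $\mu[u_a]=-1$ imposes three linear constraints on $\mu$. On this set $\Delta$ is constant and $K$ is affine, so $K$ is maximized at an extreme point.

**Theorem 2.** *Suppose that preferences have a concave twist. They are s-shaped if and only if, for every prior, both of the following hold:*

1. *some upper censorship signal is an optimal monotone signal;*
2. *the value of upper censorship is quasiconcave in the cutoff.*

*In that case, an optimal cutoff is*
$$
(t^*,p^*)=\inf\{(t,p):\Delta(t,F_{t,p})>0\}, \tag{2}
$$
*and full disclosure is optimal if this set is empty.*

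The intuition is as follows. Attach a multiplier $q(a)$ to obedience. Raising the action marginally in state $\omega$ is then worth $h=V_a+qu_a+q'u$. Under a concave twist, $h$ can be positive at middle states and negative at both ends. An unrestricted sender would promote only the middle states. A monotone sender must promote the high states along with them, so what matters is the integral of $h$ over an upper tail. Condition (1) lets us choose $q$ so that, at every action, the best tail is the one selected by upper censorship.

Condition (1) is easy to verify in standard models, including the separable model of Rayo and Segal (2010).

**Proposition 1.** *Preferences have a concave twist and are s-shaped in each of the following cases.*

1. *$u=\omega-a$ and $V=w(\omega)G(a)$, where $w>0$ is concave, $g=G'>0$, and $g^{-1/2}$ is convex.*
2. *$u=\omega-a$, $V_a$ is concave in $\omega$, and $V_{aa}$ is decreasing in both arguments.*
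3. *$(V,u)$ is sufficiently close in $C^3$ to a pair $(V^0,\omega-a)$ with $V^0_{aaa},V^0_{aa\omega},V^0_{a\omega\omega}<0$.*

Part 1 covers every log-concave $g$. Part 3 gives an open set of preferences, including nonlinear receivers. The two curvature assumptions in Part 1 are tight.

**Proposition 2.** *Let $u=\omega-a$ and $V=w(\omega)G(a)$ with $g>0$.*

1. *If $w>0$ is not concave, then there are a $G$ with convex $g^{-1/2}$ and a prior for which no upper censorship signal is an optimal monotone signal.*
2. *If $g^{-1/2}$ is not convex, then the same holds for some prior and some affine $w$ that is positive on its support.*

## 5. Applications to Media Censorship and Delegation

### 5.1. Media Censorship

We use the model of Kolotilin, Mylovanov, and Zapechelnyuk (2022). The government's quality $\omega$ has a positive density. A citizen supports the government if its expected quality exceeds her type, and types have distribution $G$ with density $g>0$. Each outlet $c$ in a set $C\subset(0,1)$ reports whether $\omega\ge c$. Before its quality is realized, the government chooses which outlets to ban.

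We depart from that model by letting each unit of support be worth $w(\omega)>0$. Equivalently, the government has its own prior, with likelihood ratio proportional to $w$. The linear analysis covers constant $w$, and Onuchic and Ray (2023) cover uniform $G$.

**Proposition 3.** *Let $w$ be concave and $g^{-1/2}$ strictly convex.*

1. *If $C=(0,1)$, then banning the outlets above the cutoff (2) is optimal among all censorship policies, and indeed among all monotone signals.*
2. *If $C$ is finite, then every optimal policy bans exactly the outlets above some cutoff.*

Part 2 extends the first claim of Theorem 1 in Kolotilin, Li, and Zapechelnyuk (2024) to state-dependent payoffs. In Part 1, with $m=\mathbb E[\omega\mid\omega\ge t]$, the inequality in (2) reads
$$
\frac{G(m)-G(t)}{(m-t)\,g(m)}>\frac{\mathbb E[w(\omega)\mid\omega\ge t]}{w(t)} .
$$
Take two concave weights with $w_2/w_1$ increasing. The right side is larger under $w_2$, so the cutoff is higher. A more self-confident government therefore censors less.

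### 5.2. Delegation

An agent has a private type $a$, uniform on $[0,1]$. A decision $d\in[0,1]$ gives the agent and the principal the respective payoffs
$$
\int_d^1u(a,\omega)\,dF(\omega)\qquad\text{and}\qquad\int_d^1V_a(a,\omega)\,dF(\omega),
$$
where $F$ has a positive density. A nonuniform type density can be absorbed into $V_a$. The principal offers a menu of lotteries over $[0,1]$, and decisions $0$ and $1$ are always available. This is the balanced delegation problem of Kolotilin and Zapechelnyuk (2025).

**Proposition 4.** *If $(V,u)$ has a concave twist and is s-shaped, then the delegation set $[0,t^*]\cup\{1\}$ is optimal among all menus of lotteries, where $t^*=1$ if the set in (2) is empty.*

No monotonicity is imposed on the menu. Unlike in Amador and Bagwell (2013), the agent's payoff need not be linear in the type, and the Lagrangian need not be concave. Without (1), lotteries can help. The signal in Example 1 corresponds to lotteries between one decision and the default, as in the veto mechanisms of Hu and Lei (2022).

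## 6. Conclusion

Nonlinearity breaks pooling intervals into pairs, and stochastic monotonicity brings the intervals back. Under a strict twist, optimal posteriors consist of one interval and one state. Under a concave twist and condition (1), the problem reduces to the choice of one cutoff.

Two questions remain. When (1) fails, or when s-shaped preferences have a strictly convex twist, Theorem 1 gives the form of each posterior but not how the posteriors fit together. Also, Theorem 2 characterizes the optimality of censorship jointly with the quasiconcavity of its value. We do not characterize the first property alone.

## Appendix A. Proofs

### A.1. Proof of Theorem 1

Let $A$ be an optimal monotone signal, $\Gamma$ its distribution, and $\mu_a$ the posterior given $A=a$. Let $\alpha(z,\omega)$ be the $z$-quantile of $A$ given $\omega$. It is increasing in both arguments, and we may take $A=\alpha(Z,\omega)$ with $Z$ uniform and independent of $\omega$.

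For an interval $B$, the set $I(z,B)=\{\omega:\alpha(z,\omega)\in B\}$ is an interval. For each $z$, only countably many level sets of $\alpha(z,\cdot)$ contain more than one point. So, almost surely, $I(Z,\{A\})$ has positive prior probability or is a single point. The *cell* $\nu=F(\cdot\mid I(Z,\{A\}))$ is the distribution of $\omega$ given $(Z,A)$. Let $\Lambda_a$ be the distribution of $\nu$ given $A=a$. Then $\mu_a=\int\nu\,\Lambda_a(d\nu)$.

For $\theta\in[0,1]$, let $\nu^\theta$ be the top $\theta$ mass of $\nu$. Thus $\nu^\theta[\varphi]=\int_{1-\theta}^1\varphi(Q_\nu(r))\,dr$, where $Q_\nu$ is the quantile function. For continuous $\varphi$, this is jointly continuous in $(\nu,\theta)$ under weak convergence.

The next lemma does not use the twist.

**Lemma 1.** *For $\Gamma$-almost every $a$, one of the following holds.*

1. *$\Lambda_a$-almost every cell induces $a$.*
2. *For some $\beta$, the function $h=V_a(a,\cdot)+\lambda(\mu_a)u_a(a,\cdot)+\beta u(a,\cdot)$ satisfies $\nu[h]=0$ and $\nu^\theta[h]\le0$ for all $\theta$, for $\Lambda_a$-almost every $\nu$.*

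*Proof.* If $a\in\{0,1\}$, then $\mu_a=\delta_a$ and Part 1 holds. So let $a\in(0,1)$. Put $B=[a-\delta,a+\delta]$ and $\nu_B=F(\cdot\mid I(Z,B))$, and write $\mathbb E_B$ for the expectation given $A\in B$.

*Step 1.* We show that, for $\Gamma$-almost every $a$, as $\delta\to0$:

- (a) $\mathbb E_B|\mu_A[\varphi]-\mu_a[\varphi]|\to0$ for every continuous $\varphi$;
- (b) the distribution of $\nu_B$ given $A\in B$ converges weakly to $\Lambda_a$;
- (c) $\Gamma([a-\delta/2,a+\delta/2])\ge\Gamma(B)/3$ along some sequence of $\delta$.

We use the differentiation theorem for Radon measures (Mattila, 1995, Chapter 2). It says that the $\Gamma$-averages of an integrable function over $B$ converge to its value at $a$, and that $\Gamma(B)/\delta$ has a positive, possibly infinite, limit, both $\Gamma$-almost everywhere. Applied to countable dense families of test functions, it gives (a), and it gives (b) with $\nu$ in place of $\nu_B$. If (c) fails, then $\Gamma(B)=O(\delta^{\log_23})=o(\delta)$, so (c) also holds almost everywhere.

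To finish (b), let $I_\delta=I(Z,[A-2\delta,A+2\delta])$, which decreases to $I_0=I(Z,\{A\})$. Put $r_\delta=\min\{1,F(I_\delta\setminus I_0)/F(I_0)\}$ if $F(I_0)>0$, and $r_\delta=\operatorname{diam}I_\delta$ otherwise. Then $r_\delta\downarrow0$ almost surely. On the event $A\in B$, the Wasserstein distance between $\nu_B$ and $\nu$ is at most $r_\delta$. For almost every $a$ and every positive integer $j$,
$$
\limsup_{\delta\to0}\mathbb E_B[r_\delta]\le\mathbb E[r_{1/j}\mid A=a],
$$
and the right side tends to zero as $j\to\infty$. This proves (b).

*Step 2.* Fix such an $a$. Let $\lambda=\lambda(\mu_a)$ and $e=V_a(a,\cdot)+\lambda u_a(a,\cdot)$, so that $\mu_a[e]=0$. Let $\mathcal M$ be the convex hull of the measures $\int\nu^{\theta(\nu)}\Lambda_a(d\nu)$, where $\theta(\cdot)$ ranges over continuous functions into $[0,1]$. We claim that there are no $\eta_-,\eta_+\in\mathcal M$ with
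$$
\eta_-[e]>0,\qquad\eta_+[e]>0,\qquad\eta_-[u(a,\cdot)]<0<\eta_+[u(a,\cdot)]. \tag{3}
$$

Suppose that there are, and take a small $\delta$ as in (c). In the definition of $\eta_\pm$, replace $\Lambda_a$ by the distribution of $\nu_B$ given $A\in B$. By (b), some convex combination $\eta$ of the two resulting measures satisfies
$$
\eta[u(a+\delta,\cdot)]=0\qquad\text{and}\qquad\eta[e]\ge c_0,
$$
where $c_0>0$ does not depend on $\delta$.

Let $\mu_B=\mathbb E_B[\nu_B]$ and $\kappa=\min|u_a|/(6\max|u_a|)$. By obedience, $\mathbb E_B[u(\gamma(\mu_B),\omega)-u(A,\omega)]=0$. So $\gamma(\mu_B)$ is an average of $A$ on the event $A\in B$, with weights between $\min|u_a|$ and $\max|u_a|$. By (c), $|\gamma(\mu_B)-a|\le(1-\kappa)\delta$.

Let $a_L=\gamma(\mu_B-\varepsilon\eta)$. Since $|\eta[u(\gamma(\mu_B),\cdot)]|\le2\delta\max|u_a|$, we can fix $\varepsilon\in(0,1)$, independently of $\delta$, so that $|a_L-a|\le(1-\kappa/2)\delta$.

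Define a new signal $A'$, equal to $A$ when $A\notin B$. When $A\in B$, with probability $\varepsilon$ draw one of the functions $\theta$ that make up $\eta$, according to its weight. Recommend $a+\delta$ if the state lies in the top $\theta(\nu_B)$ mass of $\nu_B$, splitting an atom by an independent draw. In all other cases with $A\in B$, recommend $a_L$.

The signal $A'$ is obedient by construction. Given $Z$ and the extra draws, it differs from $\alpha(Z,\cdot)$ only on $I(Z,B)$, where it is increasing with values in $B$. So $A'$ is monotone.

For $\hat A\in\{A,A'\}$, obedience and Taylor's formula give
$$
\mathbb E_B[V(\hat A,\omega)]=\mathbb E_B[V(\hat A,\omega)+\lambda u(\hat A,\omega)]
=C_\delta+\mathbb E_B[(\hat A-a)e(\omega)]+O(\delta^2),
$$
with the same $C_\delta$ for both signals. For $A$, the middle term is $\mathbb E_B[(A-a)\mu_A[e]]=o(\delta)$, by (a). For $A'$, it is
$$
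(a_L-a)\mu_B[e]+(a+\delta-a_L)\,\varepsilon\,\eta[e]\ge o(\delta)+\varepsilon c_0\kappa\delta/2 .
$$
For small $\delta$, this contradicts the optimality of $A$.

*Step 3.* Let $M\subset\mathbb R^2$ be the closure of $\{(\eta[u(a,\cdot)],\eta[e]):\eta\in\mathcal M\}$. It is convex. It contains the points generated by all Borel functions $\theta$, because continuous functions are dense in $L^1(\Lambda_a)$.

Suppose that Part 1 fails. Since $\nu[u(a,\cdot)]$ has mean zero, it takes both signs with positive probability. So $M$ has points on both sides of the vertical axis. If $M$ met the positive vertical half-axis, then mixing would produce a pair satisfying (3). By separation, there is therefore a $\beta$ such that, with $h=e+\beta u(a,\cdot)$,
$$
\int\nu^{\theta(\nu)}[h]\,\Lambda_a(d\nu)\le0\qquad\text{for all Borel }\theta.
$$
Take $\theta(\nu)=\theta_0\mathbf 1\{\nu^{\theta_0}[h]>0\}$ for each rational $\theta_0$. It follows that almost every cell has $\nu^\theta[h]\le0$ for all $\theta$. Since $\mu_a[h]=0$, also $\nu[h]=0$ almost surely. ∎

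We now prove the theorem. Fix $a$ as in Lemma 1, and discard the null set of exceptional cells. Since $\alpha$ is increasing in $z$, the intervals of any two cells at $a$ can be labeled $I'$ and $I$ so that
$$
I'\setminus I\text{ lies below }I,\qquad I\setminus I'\text{ lies above }I'. \tag{4}
$$

Suppose that Part 1 of Lemma 1 holds. If one of the intervals is a point, it is $\{a\}$. By (4), the other lies on one side of $a$, so both cells equal $\delta_a$. Otherwise, $u(a,\cdot)$ has the same $F$-integral over $I'\setminus I$ and $I\setminus I'$. By (4), it is negative on the first set and positive on the second, so both sets are null. Thus all cells coincide, and $\mu_a=F(\cdot\mid I)$.

Suppose that Part 2 holds. The function $h/|u_a|=y-\lambda+\beta x$ is strictly concave in $x$. So $\{h\ge0\}$ is an interval $[s_1,s_2]$, and $h>0$ on $(s_1,s_2)$. Every bottom part of a cell has a nonnegative integral of $h$, so no cell puts mass below $s_1$.

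Call a cell *flat* if it is concentrated on $\{h=0\}\subset\{s_1,s_2\}$. If all cells are flat, then $\mu_a$ has the required form with $I=\{s_2\}$. Otherwise, fix a nonflat cell, with interval $I_0$. Every nonflat cell puts mass on both $N=(s_2,1]$ and $P=\{h>0\}\subset[s_1,s_2)$.

For two nonflat cells, (4) gives $h\ge0$ almost everywhere on $I'\setminus I$ and $h<0$ on $I\setminus I'$. The two integrals of $h$ are equal. Hence $I$ and $I'$ agree up to a null set and the state $s_1$.

A flat cell cannot put mass on $s_2$. If it did, then by (4) its interval would contain $I_0\cap P$ or $I_0\cap N$, and the cell would not be flat. So every flat cell is $\delta_{s_1}$. Hence $\mu_a$ is a mixture of $\delta_{s_1}$ and $F(\cdot\mid I_0\cap(s_1,1])$.

Finally, let $F$ be atomless and let $A$ take countably many values. Almost every cell then has an interval of positive probability and is atomless. By the above, all cells at a given action coincide, so $\mathbb E[u(A,\omega)\mid Z,A]=0$. Hence $\int u(\alpha(z,\omega),\omega)\,dF=0$ for almost every $z$. Since $\alpha$ is increasing in $z$ and $u_a<0$, these maps $\alpha(z,\cdot)$ agree $F$-almost everywhere. So $A$ is partitional. ∎

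### A.2. Proof of Theorem 2

We first record how a pool changes when mass is added at its bottom. Let $\mu_n=\int_0^n\delta_{c(k)}\,dk$ with $c$ decreasing, and let $a=\gamma(\mu_n)$.

**Lemma 2.** *Where $\mu_n$ is not concentrated at one state, $a$ is a decreasing, locally bi-Lipschitz function of $n$, and $\lambda(\mu_n)$ is locally Lipschitz. With $c=c(n)$, $\mu=\mu_n$, and any fixed $s\le c$, almost everywhere*
$$
\frac{d}{dn}\int\big(V(a,\omega)-V(\omega,\omega)\big)\,d\mu_n=\Delta(c,\mu), \tag{5}
$$
$$
\frac{d\lambda}{da}=K(c,\mu)-\sigma(c,\mu), \tag{6}
$$
$$
\frac{d\Delta(s,\mu)}{da}=u(a,s)\,\frac{K(s,\mu)+K(c,\mu)}2 . \tag{7}
$$

*Proof.* For $\varphi\in C^1$, the map $(a,n)\mapsto\mu_n[\varphi(a,\cdot)]$ is locally Lipschitz, and it is differentiable wherever $c$ is continuous. Differentiating $\mu_n[u]=0$ gives $da/dn=-u(a,c)/\mu[u_a]$. This is negative and locally bounded away from zero, and it implies (5). Differentiating $\mu_n[V_a+\lambda u_a]=0$ gives $d\lambda/da=L(\mu)+\sigma(c,\mu)$, which is (6). Finally, $d\Delta(s,\mu)/da=u(a,s)\,(\sigma(s,\mu)+d\lambda/da)$, which is (7). ∎

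The twist enters only through the next lemma.

**Lemma 3.** *Let $\phi=V_a(a,\cdot)+qu_a(a,\cdot)+\beta u(a,\cdot)$ for some numbers $a,q,\beta$. Let $\mu$ be a measure on $[s,1]$ with mass above $s$. Suppose that $\phi(s)=0$ and $\mu[\phi]\ge0$. Then:*

1. *$\phi\le0$ on $[0,s]$, and $\phi'(s)\ge0$.*
2. *If $\mu=F_{s,p}$, then $\int\phi\,\pi\,dF\le\mu[\phi]$ for every increasing $\pi:[0,1]\to[0,1]$.*

*Proof.* The function $\phi/|u_a|$ is concave in $x$, vanishes at $s$, and is nonnegative somewhere above $s$. So $\phi$ is nonpositive below $s$, nonnegative on some $[s,s']$ with $s'>s$, and negative above $s'$. This gives Part 1.

For Part 2, it suffices to consider indicators of upper intervals, since $\pi$ is a mixture of them. An upper interval contained in $(s',1]$ has a nonpositive integral. Any other upper interval is obtained from $(s,1]$ by adding states with $\phi\le0$ or removing states with $\phi\ge0$. ∎

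Let $\mu$ be a measure on $[c,1]$ with $\gamma(\mu)>c$. Apply Part 1 at $c$ to $\phi=V_a+\lambda(\mu)u_a-\sigma(c,\mu)u$, evaluated at $a=\gamma(\mu)$. For $s\le c$, the inequality $\phi(s)\le0$ gives $\sigma(s,\mu)\ge\sigma(c,\mu)$. Hence
$$
K(c,\mu)\le K(s,\mu)\qquad\text{for }s\le c. \tag{8}
$$

For $a>s$, define
$$
R(s,a)=\frac{V(s,s)-V(a,s)}{u(a,s)},\qquad
h^s(a,\omega)=\frac{\partial}{\partial a}\big(V(a,\omega)+R(s,a)u(a,\omega)\big).
$$
Then $h^s(a,s)=0$. Also, $\Delta(s,\mu)$ has the sign of $R(s,\gamma(\mu))-\lambda(\mu)$. Since $R(s,a)$ is the average of $y(\cdot,s)$ over $[s,a]$ with weight $|u_a(\cdot,s)|$,
$$
R(s,a)\to y(s,s)\quad\text{and}\quad R_a(s,a)\to\tfrac12y_a(s,s)\qquad\text{as }a\downarrow s. \tag{9}
$$

**Lemma 4.** *Suppose that (1) holds, and let $\mu$ be a measure on $[s,1]$ with $\gamma(\mu)>s$.*

1. *If $\Delta(s,\mu)>0$, then $\Delta(s,\mu')>0$ for every nonzero top part $\mu'$ of $\mu$.*
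2. *If $\Delta(s,\mu)\le0$, then $\mu[h^s(a,\cdot)]\ge0$ for all $a\in(s,\gamma(\mu)]$.*
3. *If $\Delta(s,\mu)>0$, $s<c<\gamma(\mu)$, and $\mu$ is concentrated on $[c,1]$, then $\Delta(c,\mu)\ge0$.*

*Proof.* For Part 1, removing mass from the bottom raises $a$. By (1), (7), and (8), $\Delta(s,\cdot)$ is increasing along this path as long as it is positive. So it stays positive. If the pool shrinks to a single state, $\Delta(s,\cdot)$ is constant from then on.

For Part 2, choose $r\ge0$ so that $\tilde\mu=\mu+r\delta_s$ induces $a$. By Part 1, $\Delta(s,\tilde\mu)\le0$. Since $h^s(a,s)=0$ and $\tilde\mu[u(a,\cdot)]=0$,
$$
\mu[h^s(a,\cdot)]=\tilde\mu[h^s(a,\cdot)]=\big(\lambda(\tilde\mu)-R(s,a)\big)\,\tilde\mu[\,|u_a(a,\cdot)|\,]\ge0 .
$$

For Part 3, let $a=\gamma(\mu)$, and consider any $k\in(s,c]$ with $R(k,a)\le\lambda(\mu)$. By Part 2 and Lemma 3, $h^k_\omega(b,k)\ge0$ for all $b\in(k,a)$. Integrate over $b$, using (9) and $u_\omega(k,k)=-u_a(k,k)$:
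$$
0\le V_\omega(a,k)+R(k,a)u_\omega(a,k)-V_\omega(k,k)-V_a(k,k)=-R_s(k,a)\,u(a,k).
$$
The equality follows by differentiating $V(a,k)+R(k,a)u(a,k)=V(k,k)$ in $k$. Thus $R(\cdot,a)$ has a nonnegative derivative wherever it is at most $\lambda(\mu)$. Since $R(s,a)>\lambda(\mu)$, it follows that $R(c,a)\ge\lambda(\mu)$. ∎

**Quasiconcavity.** Suppose that (1) holds. At cutoffs below (2), $\Delta(t,F_{t,p})\le0$ by definition. At cutoffs above (2), $\Delta(t,F_{t,p})\ge0$ by Parts 1 and 3 of Lemma 4. By (5), the value of upper censorship rises up to the cutoff (2) and falls after it.

**Optimality.** Suppose that (1) holds. Let $(t,p)$ be the cutoff (2), $\mu^*=F_{t,p}$, and $m=\gamma(\mu^*)$. By continuity, $\Delta(t,\mu^*)\ge0$, with equality unless $(t,p)=(0,0)$.

For $a\in(t,\bar\omega)$, define a measure $\mu^a$ that induces $a$. If $a\le m$, add mass to $\mu^*$ at $c(a)=t$. If $a>m$, take a top part $F_{c(a),p(a)}$ of $\mu^*$. By Part 1 of Lemma 4 and continuity, there is $b\in[t,m]$ such that $\Delta(t,\mu^a)>0$ for $a\in(b,m]$, and $\Delta(t,\mu^b)=0$ if $b>t$. If $b<m$, then $(t,p)=(0,0)$, so all states are pooled. If the set in (2) is empty, put $t=b=m=\bar\omega$.

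Define the multiplier on $(0,\bar\omega)$ by
$$
q(a)=\begin{cases}y(a,a),&a\le t,\\ R(t,a),&t<a\le b,\\ \lambda(\mu^a),&a>b.\end{cases}
$$
Each value is an average of $y$, so $q$ is bounded. By (9), Lemma 2, and the choice of $b$, it is continuous and locally Lipschitz.

Let $\pi^*$ describe upper censorship with cutoff (2), and let $\pi$ describe any monotone signal $A$. Put
$$
J(a)=\int u(a,\omega)\big(\pi(a,\omega)-\pi^*(a,\omega)\big)\,dF .
$$
Obedience gives
$$
\mathbb E[u(a,\omega)\mathbf 1\{A\ge a\}]=\mathbb E[(u(a,\omega)-u(A,\omega))\mathbf 1\{A\ge a\}]=-\int_a^1\!\!\int u_a(k,\omega)\pi(k,\omega)\,dF\,dk ,
$$
and likewise for $\pi^*$. Since $A\le\bar\omega$, the function $J$ is Lipschitz, with
$$
J'(a)=\int u_a(\pi-\pi^*)\,dF,\qquad J(0)=J(\bar\omega)=0 . \tag{10}
$$
For $a>m$ we have $\pi^*=0$, so $J(a)=\mathbb E[u(a,\omega)\mathbf 1\{A\ge a\}]$. For $b<a<m$ we have $\pi^*=1$, so $J(a)=-\mathbb E[u(a,\omega)\mathbf 1\{A<a\}]$. By obedience and $u_a<0$,
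$$
J(a)\ge0\qquad\text{for }a\in(b,\bar\omega). \tag{11}
$$

Let $h=V_a+qu_a+q'u$ and $H(a)=\int h(\pi-\pi^*)\,dF$. Then $H=\int V_a(\pi-\pi^*)\,dF+(qJ)'$. By (10) and the boundedness of $q$, the value of $A$ minus that of upper censorship is
$$
\int_0^{\bar\omega}\!\!\int V_a(\pi-\pi^*)\,dF\,da=\lim_{\varepsilon\downarrow0}\int_\varepsilon^{\bar\omega-\varepsilon}H(a)\,da .
$$
It remains to show that $H\le0$ almost everywhere.

*Case 1: $a<t$.* Here $\pi^*(a,\cdot)\,dF=dF_{a,0}$ and $h(a,a)=0$. By (2), $\Delta(a,F_{a,0})\le0$. By Part 2 of Lemma 4, $F_{a,0}[h^a(a',\cdot)]\ge0$ for $a'$ slightly above $a$. Letting $a'\downarrow a$ and using (9) gives $F_{a,0}[\phi]\ge0$, where
$$
\phi=V_a(a,\cdot)+q(a)u_a(a,\cdot)+\tfrac12y_a(a,a)\,u(a,\cdot).
$$
Let $\zeta=y_\omega(a,a)+\frac12y_a(a,a)$. Since $x_\omega(a,a)=1$, we have $\phi'(a)=|u_a(a,a)|\,\zeta$. So $\zeta\ge0$ by Part 1 of Lemma 3.

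Since $q'(a)=y_a(a,a)+y_\omega(a,a)$, we have $h(a,\cdot)=\phi+\zeta u(a,\cdot)$. Hence $F_{a,0}[h(a,\cdot)]\ge0$, and Part 2 of Lemma 3 gives $H(a)\le0$.

*Case 2: $t<a<b$.* Here $\pi^*(a,\cdot)\,dF=d\mu^*$, $h=h^t$, and $h(a,t)=0$. By Part 2 of Lemma 4, $\mu^*[h(a,\cdot)]=\mu^b[h(a,\cdot)]\ge0$. Part 2 of Lemma 3 gives $H(a)\le0$.

*Case 3: $a>b$ and $a\ne m$.* Write $c=c(a)$. By (6),
$$
h(a,\cdot)=\phi+K(c,\mu^a)\,u(a,\cdot),\qquad\phi=V_a(a,\cdot)+q(a)u_a(a,\cdot)-\sigma(c,\mu^a)\,u(a,\cdot).
$$
We have $\phi(c)=0$ and $\mu^a[\phi]=0$. The measure $\mu^a$ is a top part of $F$, up to mass at $c$. So $\int\phi\,\pi\,dF\le0$ by Lemma 3. Also $\int\phi\,\pi^*dF=0$: for $a>m$ we have $\pi^*=0$, and for $a<m$ we have $\pi^*=1$ and $F[\phi]=\mu^a[\phi]$. Thus
$$
H(a)\le K(c,\mu^a)\,J(a).
$$

By (11), it suffices to show that $K(c,\mu^a)\le0$. For $a<m$, this is (1). For $a>m$, by (2) there is a cutoff $(s,p')$ with $\Delta(s,F_{s,p'})>0$ and $\gamma(F_{s,p'})<a$. Then $\mu^a$ is a top part of $F_{s,p'}$, so $\Delta(s,\mu^a)>0$ by Lemma 4. By (8) and (1), $K(c,\mu^a)\le K(s,\mu^a)\le0$.

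**Necessity.** Suppose that $\Delta(s,\mu)>0$ and $K(s,\mu)>0$. Add a small atom at $s$, preserving both inequalities, and normalize the result to a prior $F$. By (5), no disclosure is strictly better than revealing a small mass of state $s$. If the value of upper censorship is quasiconcave, no disclosure is therefore the best upper censorship signal.

Let $\Phi(r)$ be the gain from pooling $F+r\delta_s$ instead of revealing it. By (5) and (7),
$$
\Phi''(0)=-\frac{u(a,s)^2K(s,F)}{F[u_a(a,\cdot)]}>0,\qquad a=\gamma(F).
$$
So, for small $\varepsilon$, splitting $F$ into $\frac12(F+\varepsilon\delta_s)$ and $\frac12(F-\varepsilon\delta_s)$ is strictly better than no disclosure. The higher of the two actions has probability less than $\frac12$ in state $s$ and exactly $\frac12$ in all higher states, so this signal is monotone. Thus the two properties in the theorem cannot both hold for $F$. ∎

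### A.3. Proof of Proposition 1

The concave twist is immediate in Parts 1 and 2. In Part 3, $x_\omega$ is uniformly close to $1$ and $d^2y/dx^2$ is uniformly close to $V^0_{a\omega\omega}$.

Fix $(s,\mu)$, with $\mu$ a probability measure and $a=\gamma(\mu)$. For $b\in(s,a]$, let $\mu^b$ be the mixture of $\mu$ and $\delta_s$ that induces $b$, and write $K(b)=K(s,\mu^b)$. Since $\Delta(s,\mu^b)\to0$ as $b\downarrow s$, (7) gives
$$
\Delta(s,\mu)=\int_s^au(b,s)K(b)\,db .
$$
So (1) holds if $K(a)>0$ implies $K>0$ on $(s,a]$.

In Part 1, $\ell(b)=\mu^b[w]$ is affine and positive. With $k=g^{-1/2}$,
$$
K=(\ell G)''=2k^{-3}(\ell'k-\ell k'). \tag{12}
$$
The last factor has differential $-\ell\,dk'$, so it is decreasing.

In Part 2,
$$
K(b)=\mu^b[V_{aa}(b,\cdot)]+2\,\frac{\mu[V_a(b,\cdot)]-V_a(b,s)}{a-s}.
$$
Both terms are decreasing in $b$, because $V_{aa}$ is decreasing in both arguments and $\mu^b$ is stochastically increasing in $b$.

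In Part 3, let $\psi=V_{aa}+\lambda u_{aa}+Lu_a$, evaluated at $b$ and $\mu^b$. Differentiating as in Lemma 2 gives
$$
K'(b)=3\,\frac{\psi(s)}{u(b,s)}-\frac{\mu^b[V_{aaa}+\lambda u_{aaa}+(2L+\sigma)u_{aa}]}{\mu^b[u_a]} .
$$
Under the weights $|u_a|\,d\mu^b$, the functions $x$, $y-\lambda$, and $\psi/|u_a|$ have mean zero. Hence $\sigma$ is an average slope of $y$ in $x$, and $\psi(s)/u(b,s)$ is an average slope of $\psi/|u_a|$ in $x$. The numbers $\lambda$, $L$, and $\sigma$ are thus uniformly bounded. So $K'$ is uniformly close to three times an average of $V^0_{aa\omega}$ plus an average of $V^0_{aaa}$, and $K'<0$. ∎

### A.4. Proof of Proposition 2

For Part 1, choose $\omega_1<\omega_2<\omega_3$ with $w(\omega_2)<\ell(\omega_2)$, where $\ell$ is affine and agrees with $w$ at $\omega_1$ and $\omega_3$. Choose a smooth, positive, convex $k=g^{-1/2}$ that equals $\ell$ on $[\omega_1,\omega_3]$. By (12), $\ell G$ is affine there.

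Take a prior with full support on these three states and mean above $\omega_2$. The value of a signal is a constant minus a positive multiple of $\mathbb E[G(A)\mid\omega_2]$. Upper censorship gives $A\ge\omega_2$ in state $\omega_2$. Pooling $\omega_1$ with $\omega_2$ and revealing $\omega_3$ gives $A<\omega_2$ in that state, which is strictly better.

For Part 2, choose $[\omega_1,\omega_3]$ on which $k$ somewhere exceeds its chord $\ell$, and let $w=\ell$. The problem is linear, with objective $W=\ell G$. By (12), $W''$ has the sign of $-(k/\ell)'$. So $W''(s)<0$ at some $s$ in the interval, and $W''>0$ at some later point of it.

Let $a_0=\inf\{a>s:W''(a)>0\}$. Then $-\int_s^aW''(b)(b-s)\,db>0$ for all $a$ in some $[a_0,s']$ with $a_0<s'\le\omega_3$. Take a prior on $\{s,s'\}$ whose mean $a\in(a_0,s')$ has $W''(a)>0$. By (5), no disclosure is the best upper censorship signal. The split used in the necessity part of Theorem 2 improves on it. ∎

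### A.5. Proof of Proposition 3

Censorship policies generate partitional signals, so Part 1 follows from Theorem 2 and Proposition 1.

For Part 2, suppose that a banned outlet lies below a permitted one. The banned outlet divides an element of the induced partition into intervals $B_1<B_2$, and there is a next element $B_3$. Let $m_i$ and $w_i$ be the conditional means of $\omega$ and $w(\omega)$ on $B_i$.

Let $\ell$ be affine with $\ell(m_1)=w_1$ and $\ell(m_2)=w_2$. The concave function $w-\ell$ has a zero inside each of $B_1$ and $B_2$, so it is nonpositive on $B_3$. Hence $\ell(m_3)\ge w_3$, and $\ell>0$ on $[m_1,m_3]$. By (12), $\ell G$ is first strictly convex and then strictly concave there, with either part possibly empty.

Consider the linear problem with states $m_1,m_2,m_3$, weights $F(B_i)$, and objective $\ell G$. Theorem 1 of Kolotilin, Li, and Zapechelnyuk (2024) states that, for a discrete prior and a strictly convex, then strictly concave objective, every optimal partitional signal is upper censorship. If one part is empty, the same follows from Jensen's inequality. So some other interval partition of the three states is strictly better than $\{m_1,m_2\},\{m_3\}$.

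For every such partition, the government's payoff on $B_1\cup B_2\cup B_3$ is the linear payoff minus $(\ell(m_3)-w_3)F(B_3)G(a_3)$, where $a_3$ is the posterior mean on $B_3$. The subtracted term is largest when $B_3$ is separated. So the other partition is also strictly better for the government, and it uses only outlets in $C$. ∎

### A.6. Proof of Proposition 4

Let $\pi(a,\omega)$ be the probability that type $a$ obtains a decision $d\le\omega$. It is increasing in $\omega$. The principal's payoff is $\iint V_a\pi\,dF\,da$, and the payoff of type $a$ is $U(a)=\int u\pi\,dF$. The set $[0,t^*]\cup\{1\}$ generates $\pi^*$: types below $t^*$ choose $d=a$, types between $t^*$ and $m$ choose $t^*$, and higher types choose $1$.

By the envelope theorem (Milgrom and Segal, 2002), $U$ is Lipschitz with $U'=\int u_a\pi\,dF$ almost everywhere. Since decisions $0$ and $1$ are available, $U(a)\ge\max\{0,F[u(a,\cdot)]\}$. Equality holds at $a=0$ and $a=1$, where these decisions are ideal. Hence (10) and (11) hold. The optimality part of the proof of Theorem 2 uses only these two properties and the fact that $\pi(a,\cdot)$ is increasing with values in $[0,1]$. So $\pi^*$ is optimal. ∎
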